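\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\bern}{\mathrm{Bern}}
\newcommand{\bin}{\mathrm{Bin}}
\newcommand{\pois}{\mathrm{Pois}}
\newcommand{\hyp}{\mathrm{Hyp}}

\begin{document}

\title{Probability functions, four indices, and finite feature allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broderick, Pitman and Jordan showed that an infinite feature allocation with
an exchangeable feature probability function (EFPF) at every sample size is a
feature frequency model with Poisson singletons. We sharpen this theorem in two
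ways, each optimal. First, for an infinite exchangeable allocation it is enough
that the restriction to four indices have an EFPF, and three indices are not
enough. This also holds for trait allocations. Second, if an allocation of only
$N$ indices has an EFPF, then its restriction to $n$ indices is within
$C(n/N)\sqrt{\EE K_n}$ in total variation of a frequency model, where $K_n$
counts the features seen in the sample. We prove a matching lower bound for all
$2\le n\le N$. The same method gives the optimal order $n^{3/2}/N$ in the finite
form of Kingman's paintbox theorem, in place of the birthday bound $n^2/N$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A theorem of de Finetti type turns a judgment of symmetry into a hierarchical
model. The judgment it asks for is a strong one: the data must be part of an
infinite sequence, and the symmetry must hold at every sample size. It is
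therefore useful to know how many observations have to display the symmetry,
and what is left of the conclusion when the population is finite.

For clustering, the relevant representation is the paintbox of
\citet{kingman78}. For feature allocations, in which an observation may lie in
several groups, the basic example is the Indian buffet process \citep{gg06},
and the general theory is due to \citet{bpj13}. Their main theorem says that an
allocation of $\NN$ has an \emph{exchangeable feature probability function}
(EFPF) exactly when, given some random parameters, each index picks its features
by independent coin flips and adds a Poisson number of features of its own.
\citet{ccb18} extended this theorem to \emph{trait allocations}, in which
memberships have multiplicities, and removed a regularity condition from the
accompanying paintbox representation. \citet{bfrt18} classified the EFPFs of
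product form. These characterizations of probability functions all assume an
infinite population and a probability function at every sample size.

Both assumptions have been studied for sequences. \citet{df80} bound the error
in de Finetti's theorem for $n$ out of $N$ exchangeable variables by the birthday
bound $n(n-1)/(2N)$. \citet{stam78} gives a bound that depends on the number of
possible values; see \citet{gjk24} for a survey. Applied to each feature
separately, Stam's bound gives an error of order $n\sqrt{K_N}/N$, where $K_N$ is
the number of features in the whole population. But $K_N$ can be of order $N$
even when an index has two features on average, and this bound then requires
$n=o(\sqrt N)$.

As for the number of observations, the device of using four of them to show
that a square has mean zero appears in work of \citet{kingman72} on spherical
symmetry. \citet[Section~6]{bpj13} use it for two features whose labels are known
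in advance. Recently \citet{newman26a,newman26b} has given conditions under which
three or four coordinates determine the law of an exchangeable sequence, and has
shown that spherical symmetry of three coordinates implies spherical symmetry of
all. Our setting differs in that the features are unlabeled and unbounded in
number, and a finite sample does not reveal which of them will recur. Nor does
any finite marginal determine the law, even for a single feature.

In this paper we answer both questions for the characterization of EFPFs.
Section~\ref{sec:defs} contains definitions. In Section~\ref{sec:four} we show
that a probability function on four indices forces an infinite exchangeable
feature or trait allocation to be a frequency model, and that three indices do
not. In Sections~\ref{sec:finite} and~\ref{sec:lower} we consider allocations of
$N$ indices that have an EFPF and show at most $k$ features on average in a
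sample of size $n$. The largest possible distance from such a sample to the class
of frequency models turns out to be, up to absolute constants,
\[
  \min\Bigl\{1,\ \frac{n\sqrt k}{N}\Bigr\}
  \qquad\text{for all } 2\le n\le N \text{ and } k\ge1 .
\]
When the mean number of features per index is bounded, the error vanishes
uniformly if and only if $n=o(N^{2/3})$. The population frequencies do not
achieve this range. One has to lower the small frequencies and transfer the
difference to the Poisson singletons. In Section~\ref{sec:kingman} we find the
same threshold for Kingman's theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Allocations and probability functions} \label{sec:defs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $[N]=\{1,\dots,N\}$, $\NN_0=\NN\cup\{0\}$ and
$\tv(P,Q)=\sup_A|P(A)-Q(A)|$. The distance between two random variables means
the distance between their laws. The letters $C$ and $c$ denote positive absolute
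constants, which may change from line to line.

A \emph{trait allocation} of $[N]$ is a finite multiset of non-zero vectors in
$\NN_0^N$, which we call \emph{columns}. It is a \emph{feature allocation} if all
entries are $0$ or $1$. The columns are then identified with subsets of $[N]$ and
called \emph{features}. The \emph{restriction} $F_n$ of an allocation $F_N$ keeps
the first $n$ entries of each column and discards the columns that become zero.
We write $K_n$ for the number of columns of $F_n$. A random allocation $F_\infty$
of $\NN$ is a sequence $(F_N)$ consistent under restriction. It is
\emph{exchangeable} if the law of each $F_N$ is unchanged when one permutation of
$[N]$ is applied to all columns.

The \emph{profile} of a column is the multiset of its entries; for a feature this
amounts to its size. List the columns of $F_N$ in uniformly random order. We say
that $F_N$ \emph{has a probability function} if the probability of each list
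depends only on the profiles of its members. This function is the EFPF of
\citet{bpj13} for features, and the exchangeable trait probability function of
\citet{ccb18} for traits. Here, however, the property refers to a single value
of $N$.

To \emph{shuffle} an allocation is to apply independent uniform permutations of
$[N]$ to its columns.

\begin{lemma} \label{lem:shuffle}
$F_N$ has a probability function if and only if shuffling preserves its law. In
that case every restriction $F_n$ has a probability function.
\end{lemma}

\begin{proof}
Shuffling commutes with uniform random ordering. A law on lists is preserved by
shuffling exactly when it is constant on the orbits of columnwise permutations,
and these orbits are indexed by lists of profiles. For the last claim,
independently permuting the first $n$ entries of each column preserves the law of
a shuffled allocation, and it shuffles $F_n$.
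\end{proof}

Thus a feature allocation has an EFPF exactly when, given its feature sizes, it
is distributed as a collection of independent uniform subsets of those sizes.

Let $\mathcal S$ be the countable set of finitely supported sequences in $\NN_0$.
We use the following paintbox representation.

\begin{theorem}[\citealp{ccb18}] \label{thm:paintbox}
Every exchangeable trait allocation of $\NN$ has the law of the following
construction, for some random probability measure $\nu$ on
$\mathcal S\times\mathcal S$. Given $\nu$, draw $(Z_i,D_i)$, $i\in\NN$,
independently from $\nu$. For each $k$ form the \emph{regular} column
$(Z_{ik})_i$. For each $i,j\ge1$ form $D_{ij}$ \emph{dust} columns with entry $j$
at index $i$ and zeros elsewhere. Discard the zero columns.
\end{theorem}

We call this construction a \emph{frequency model} if, almost surely, all
coordinates of $(Z_1,D_1)$ are independent under $\nu$ and those of $D_1$ are
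Poisson. For feature allocations this means that there are random $V_k\in[0,1]$
with $\sum_kV_k<\infty$ and a random $\lambda\ge0$. Given these, each index joins
feature $k$ with probability $V_k$ and receives $\pois(\lambda)$ singleton
features, all independently. So in this paper the term ``frequency model''
always allows Poisson singletons.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Probability functions on four indices} \label{sec:four}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with an example showing that three indices can be misleading.

\begin{example}[Two features with a forbidden pattern] \label{ex:three}
Choose one of the patterns $00,01,10,11$ uniformly at random. Give it mass $0$,
give the complementary pattern mass $1/2$, and give the other two mass $1/4$
each. Call this random distribution $p$. Each index draws a pattern independently
from $p$, and the pattern specifies its membership in two features. The resulting
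allocation of $\NN$ is exchangeable.

The quantity $\delta=p_{00}p_{11}-p_{01}p_{10}$ equals $\pm1/16$ with equal
probabilities, and $\EE[p_z\mid\delta]=1/4$ for every pattern $z$. Hence
$\EE[\delta p_z]=0$. A $3\times2$ membership matrix with rows $z_1,z_2,z_3$ has
probability $\EE[p_{z_1}p_{z_2}p_{z_3}]$. Exchanging two entries of one column
either preserves the multiset of rows or trades the rows $\{00,11\}$ and
$\{01,10\}$. In the second case the probability changes by $\pm\EE[\delta p_z]=0$,
where $z$ is the remaining row. By Lemma~\ref{lem:shuffle}, $F_3$ has an EFPF.

On four indices, $\{\{1,2\},\{1,2\}\}$ has positive probability. The allocation
$\{\{1,2\},\{1,3\}\}$ has the same sizes but uses all four patterns, so it has
probability zero. Thus $F_4$ has no EFPF.
\end{example}

\begin{theorem} \label{thm:four}
For an exchangeable feature or trait allocation $F_\infty$ of $\NN$, the
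following are equivalent.
\begin{enumerate}
\item $F_4$ has a probability function.
\item $F_N$ has a probability function for every $N$.
\item $F_\infty$ has the law of a frequency model.
\end{enumerate}
The number $4$ cannot be replaced by $3$, even for allocations with at most two
features.
\end{theorem}

\begin{proof}
The last sentence is Example~\ref{ex:three}, and (2) clearly implies (1). In a
frequency model, given $\nu$, the regular columns are independent with iid
entries. The dust columns on $[N]$ are independent of them and, given their
numbers, sit at independent uniform indices. So (3) implies (2) by
Lemma~\ref{lem:shuffle}. Now assume (1), and take $\nu$ from
Theorem~\ref{thm:paintbox}.

\paragraph{An invariance.}
Let $\mathcal A=\NN_0^2$ and $o=(0,0)$, and let $a^*$ be the reversal of
$a\in\mathcal A$. Write a column on $[4]$ as $(a,b)\in\mathcal A^2$, where $a$
holds the entries at indices $1,2$ and $b$ those at $3,4$. For
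$w:\mathcal A^2\to[-1,1]$ with $w(o,o)=1$, put
\[
  \Phi(w)=\EE\prod_{(a,b)\in F_4}w(a,b).
\]
By Lemma~\ref{lem:shuffle}, the law of $F_4$ is preserved if, independently in
each column, $a$ is reversed with probability $1/2$. Hence $\Phi(w)$ does not
change when $w(a,b)$ is replaced by $\frac12\{w(a,b)+w(a^*,b)\}$. The same is
true of averaging in the second argument.

\paragraph{A square with mean zero.}
For $s\in[0,1]^{\NN}$ and $d,y\in\mathcal S$, write $s^d=\prod_js_j^{d_j}$, with
$0^0=1$, and
\[
  g(y;s)=\EE\bigl[\one\{Z_1=y\}\,s^{D_1}\bigm|\nu\bigr].
\]
Fix $s,t\in[0,1)^{\NN}$ and let $u=(s+t)/2$. Independently of everything else,
take independent random signs $f_k(a)\in\{-1,1\}$, for $k\in\NN$ and $a\ne o$,
with means
\[
  \EE f_k(j,0)=s_j,\qquad \EE f_k(0,j)=t_j,\qquad \EE f_k(i,j)=0
  \qquad(i,j\ge1).
\]
Put $f_k(o)=1$ and $\bar f_k(a)=\frac12\{f_k(a)+f_k(a^*)\}$, and define
\begin{align*}
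  H&=\sum_{y,z\in\mathcal S}g(y;s)\,g(z;t)\prod_kf_k(y_k,z_k),\\
  \bar H&=\sum_{y,z\in\mathcal S}g(y;u)\,g(z;u)\prod_k\bar f_k(y_k,z_k).
\end{align*}
Both series converge absolutely and are bounded by $1$.

Let $w(a,b)=\EE[f_1(a)f_1(b)]$. Represent one copy of $H$ by the indices $1,2$
and another by $3,4$. Integrating over the signs first gives
\[
  \EE H^2=\EE\Bigl[s^{D_1}t^{D_2}s^{D_3}t^{D_4}
  \prod_kw\bigl((Z_{1k},Z_{2k}),(Z_{3k},Z_{4k})\bigr)\Bigr]=\Phi(w).
\]
The second equality is the reason for our choice of means. The weight that $w$
gives to a dust column with entry $j$ at index $1,2,3$ or $4$ is $s_j,t_j,s_j$ or
$t_j$, respectively. The product can therefore be evaluated without knowing which
columns are dust.

The same calculation gives $\EE[H\bar H]=\Phi(w')$ and $\EE\bar H^2=\Phi(w'')$,
where $w'(a,b)=\EE[f_1(a)\bar f_1(b)]$ and
$w''(a,b)=\EE[\bar f_1(a)\bar f_1(b)]$. These are the averages of $w$ in its
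second argument and in both arguments. So the three expectations are equal, and
$\EE(H-\bar H)^2=0$.

\paragraph{Comparing coefficients.}
Let $\bar g(y,z;u)$ be the average of $g(y';u)g(z';u)$ when $(y',z')$ is obtained
from $(y,z)$ by exchanging $y_k$ and $z_k$ with probability $1/2$, independently
for each $k$. Expanding the factors $\bar f_k$ gives
\[
  H-\bar H=\sum_{y,z}\bigl\{g(y;s)g(z;t)-\bar g(y,z;u)\bigr\}\prod_kf_k(y_k,z_k).
\]
The products are distinct characters of the compact group
$\{-1,1\}^{\NN\times(\mathcal A\setminus\{o\})}$, and the coefficients are
absolutely summable. For fixed $\nu$, then, $H-\bar H$ is a continuous function
of the signs. The law of the signs has full support, since their means lie in
$(-1,1)$. So for almost every $\nu$ this function vanishes identically.
Orthogonality of characters under Haar measure yields
\begin{equation} \label{eq:functional}
  g(y;s)\,g(z;t)=\bar g\bigl(y,z;(s+t)/2\bigr)\qquad\text{for all }y,z\in\mathcal S.
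\end{equation}
Almost surely, \eqref{eq:functional} holds simultaneously for all finitely
supported rational $s,t\in[0,1)^{\NN}$. By dominated convergence it then holds
for all $s,t\in[0,1]^{\NN}$. Fix such a $\nu$.

\paragraph{Identifying $\nu$.}
Let $\psi(s)=\sum_yg(y;s)$ be the generating function of $D_1$, and let $\one$ be
the sequence of ones. The right side of \eqref{eq:functional} is symmetric in $s$
and $t$, so $g(y;s)g(z;\one)=g(y;\one)g(z;s)$. Summing over $z$ gives
$g(y;s)=g(y;\one)\psi(s)$. Hence $Z_1$ and $D_1$ are independent.

Taking $s=t=\one$ shows that the law of $(Z_1,Z_2)$ is preserved by exchanging
$Z_{1k}$ and $Z_{2k}$. So each coordinate of $Z_1$ is independent of the
collection of all the others, and the coordinates are mutually independent.

Finally, summing \eqref{eq:functional} over $y$ and $z$ gives
$\psi(s)\psi(t)=\psi((s+t)/2)^2$. Let finitely many coordinates of $s$ vary in
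$(0,1]$ and set the rest equal to $1$. Then $\log\psi$ is continuous and midpoint
affine, hence affine. It is non-positive and vanishes at $\one$, so
$\log\psi(s)=-\sum_j\lambda_j(1-s_j)$ with $\lambda_j\ge0$. Thus the coordinates
of $D_1$ are independent Poisson variables, which proves (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Frequency models for finite populations} \label{sec:finite}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on all allocations are feature allocations, and we no longer assume an
extension to $\NN$. For a random allocation $F_n$ of $[n]$, define
\[
  \Delta(F_n)=\inf_G\tv(F_n,G_n),
\]
where $G_n$ ranges over the restrictions to $[n]$ of all frequency models. The
obvious approximation to an allocation of $[N]$ assigns frequency $M/N$ to a
feature of size $M$. The next example shows its limits.

\begin{example}[Features of size two] \label{ex:pairs}
Let $F_N$ consist of $N$ independent uniform two-element subsets of $[N]$, so
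that $\EE K_1=2$. Let $n\sim\sqrt N$. The number of two-element features of $F_n$
converges in law to $\pois(1)$. With $N$ frequencies equal to $2/N$, it converges
to $\pois(2)$, so the error of this approximation does not vanish. Nevertheless
$\Delta(F_n)=O(N^{-1/4})$, by the following theorem.
\end{example}

\begin{theorem} \label{thm:upper}
If $F_N$ has an EFPF and $1\le n\le N$, then
\[
  \Delta(F_n)\le C\,\EE\min\Bigl\{1,\frac nN\sqrt{K_n}\Bigr\}.
\]
In particular,
\[
  \Delta(F_n)\le C\,\frac nN\sqrt{\EE K_n}\le C\sqrt{\EE K_1}\;\frac{n^{3/2}}N.
\]
\end{theorem}

Let $\hyp(N,M,n)$ be the law of $|A\cap[n]|$ for a uniform $M$-element subset $A$
of $[N]$. We will compare features one by one when they meet the sample at least
twice. Of the features that meet it once, we compare only the total number. Two
lemmas handle these two tasks. Their proofs are in Appendices~\ref{app:column}
and~\ref{app:ones}.

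\begin{lemma} \label{lem:column}
Let $\rho=n/N\le1/4$, and let $M\ge1$ be an integer with $\mu=\rho M\le1/4$. Put
\[
  V=\frac{\sqrt{M(M-1)}}N .
\]
Let $h$ and $b$ be the mass functions of $\hyp(N,M,n)$ and $\bin(n,V)$. Let
$h^\circ$ and $b^\circ$ be the laws obtained by merging the values $0$ and $1$.
Then
\[
  \chi^2(h^\circ,b^\circ):=\sum_x\frac{(h^\circ(x)-b^\circ(x))^2}{b^\circ(x)}\le C\rho^2\mu,
  \qquad \tv(h^\circ,b^\circ)\le C\rho\mu,
\]
and $\sum_{j\ge2}h(j)\le\mu^2$. Moreover, $a=h(1)/(h(0)+h(1))$ and
$a'=b(1)/(b(0)+b(1))$ satisfy $a\le2\mu$ and $0\le a-a'\le3\rho$.
\end{lemma}

\begin{lemma} \label{lem:ones}
Suppose $0\le d_k\le a_k\le1/2$ and $d_k\le\delta$ for $k$ in a finite set, and
let $\sigma=\sum_ka_k$. With all summands independent,
\[
  \tv\Bigl(\sum_k\bern(a_k),\ \sum_k\bern(a_k-d_k)+\pois\Bigl(\sum_kd_k\Bigr)\Bigr)
  \le4\delta\min\{\sigma,\sqrt\sigma\}.
\]
\end{lemma}

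The \emph{spectrum} of a finite list of non-negative integers is the multiset of
its non-zero terms.

\begin{proposition} \label{prop:spectrum}
Let $1\le n\le N$ and $M_1,\dots,M_K\in[N]$. Put $\rho=n/N$, $\mu_k=\rho M_k$ and
$S=\sum_k\min\{1,\mu_k\}$. There are $V_k\in[0,M_k/N]$ and $\Lambda\ge0$ such
that the following two random multisets are within total variation distance
$C\rho\min\{S,\sqrt S\}$:
\begin{enumerate}
\item the spectrum of independent $X_k\sim\hyp(N,M_k,n)$;
\item the spectrum of independent $Y_k\sim\bin(n,V_k)$, together with an
independent $\pois(\Lambda)$ number of additional ones.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $S_*=\min\{S,\sqrt S\}$. If $\rho>1/4$, set all parameters to zero. The
distance is then $\PP(\text{some }X_k>0)\le\min\{1,S\}\le4\rho S_*$. So assume
$\rho\le1/4$. Call $k$ \emph{large} if $\mu_k>1/4$ and \emph{small} otherwise. By
independence, we may treat the two groups separately and add the errors.

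For large $k$ take $V_k=M_k/N$. The two-color case of the bound of \citet{stam78}
states that the relative entropy of $\hyp(N,M,n)$ with respect to $\bin(n,M/N)$
is at most
\[
  \frac{n(n-1)}{2(N-1)(N-n+1)},
\]
which is at most $\rho^2$ here. The number $\ell$ of large $k$ is an integer no
greater than $4S$. By Pinsker's inequality, this group contributes at most
$\rho\sqrt\ell\le4\rho S_*$.

For small $k$ take $V_k$, $a_k$ and $a_k'$ from Lemma~\ref{lem:column}, and put
$d_k=a_k-a_k'$. Let $X^\circ$ be the vector of the $X_k\one\{X_k\ge2\}$ over
small $k$, and define $Y^\circ$ likewise. Relative entropy is additive over
independent coordinates and is bounded by $\chi^2$. So Lemma~\ref{lem:column} and
Pinsker's inequality give $\tv(X^\circ,Y^\circ)\le C\rho\sqrt S$. Adding the
coordinatewise distances gives the bound $C\rho S$. Hence
\begin{equation} \label{eq:coarse}
  \tv(X^\circ,Y^\circ)\le C\rho S_*.
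\end{equation}

It remains to compare the numbers of ones. Let $R$ be the set of small $k$ with
$X_k^\circ=0$, and choose
\[
  \Lambda=\EE\sum_{k\in R}d_k .
\]
Given $X^\circ$, the number of ones among the small $X_k$ is distributed as
$\sum_{k\in R}\bern(a_k)$. Given the same value of $Y^\circ$, the corresponding
number in the second multiset, including the additional ones, is distributed as
$\sum_{k\in R}\bern(a_k')+\pois(\Lambda)$. Apply Lemma~\ref{lem:ones} with
$\delta=3\rho$ and $\sigma\le2S$, and use
$\tv(\pois(x),\pois(y))\le|x-y|$. The two conditional laws are within
\[
  24\rho S_*+\Bigl|\sum_{k\in R}d_k-\Lambda\Bigr|
\]
of each other. The mean of the last term is at most
\[
  \Bigl(\sum_{k\text{ small}}d_k^2\,\PP(X_k\ge2)\Bigr)^{1/2}
  \le3\rho\Bigl(\sum_{k\text{ small}}\mu_k^2\Bigr)^{1/2}\le3\rho S_*.
\]
Adding the mean conditional distance to \eqref{eq:coarse} completes the proof.
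\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on the feature sizes $M_1,\dots,M_K$ of $F_N$. By
Lemma~\ref{lem:shuffle}, $F_n$ is obtained from the first multiset of
Proposition~\ref{prop:spectrum} by drawing independent uniform subsets of $[n]$
of the listed sizes. The same operation applied to the second multiset gives the
frequency model with frequencies $(V_k)$ and $\lambda=\Lambda/n$.

Conditionally, $K_n$ is a sum of independent indicators. Its mean $\kappa$
satisfies
\begin{equation} \label{eq:kappa}
  \kappa=\sum_k\PP(X_k\ge1)\ge\sum_k(1-e^{-\mu_k})\ge S/2 .
\end{equation}
So the conditional distance is at most
$\min\{1,C\rho\kappa,C\rho\sqrt\kappa\}$. If $\kappa\ge1$, the Paley--Zygmund
inequality gives $\PP(K_n\ge\kappa/2)\ge1/8$. If $\kappa<1$, then
$\PP(K_n\ge1)\ge1-e^{-\kappa}\ge\kappa/2$. In both cases the conditional distance
is at most $C$ times the conditional mean of $\min\{1,\rho\sqrt{K_n}\}$.
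Averaging over the sizes gives a frequency model with random parameters and
proves the first bound. The others follow from Jensen's inequality and
$\EE K_n\le n\,\EE K_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matching lower bounds} \label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We always have $\Delta(F_1)=0$, since a random number of frequencies may be set
to $1$. For every other sample size Theorem~\ref{thm:upper} is sharp.

\begin{theorem} \label{thm:lower}
For all integers $2\le n\le N$ and $k\ge1$, there is an allocation $F_N$ with an
EFPF, at most $k$ features and $\EE K_1\le4k/n$, such that
\[
  \Delta(F_n)\ge c\min\Bigl\{1,\frac{n\sqrt k}N\Bigr\}.
\]
\end{theorem}

Thus, among allocations of $[N]$ with an EFPF, the supremum of $\Delta(F_n)$
subject to $\EE K_n\le k$ has exact order $\min\{1,n\sqrt k/N\}$. For
$\gamma\ge4/n$, the choice $k=\lfloor\gamma n/4\rfloor$ shows that the supremum
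subject to $\EE K_1\le\gamma$ has exact order $\min\{1,\sqrt\gamma\,n^{3/2}/N\}$.

The proof needs a test that works against all frequency models at once. For
$n\ge3$ it comes from the next lemma, proved in Appendix~\ref{app:test}.

\begin{lemma} \label{lem:test}
Let $J$ and $W$ be statistics with values in $\NN_0$, and let
$0\le\beta<\beta'\le1$. Suppose that under $P$ we have $J\le k$, and that $W$
given $J$ is $\bin(J,\beta')$. Suppose that under $Q$, $W$ given $J$ is
stochastically at most $\bin(J,\beta)$. Then
\[
  \tv(P,Q)\ge\frac{\EE_PJ}{10k}\min\{1,(\beta'-\beta)\sqrt k\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:shuffle}, it is enough to construct the allocation on $[N^*]$
for some $N^*\ge N$ and then restrict it to $[N]$.

\paragraph{The case $n\ge3$.}
Let $r=\lfloor n/2\rfloor$, $m=n-r\ge2$, $L=\lceil(N-r)/m\rceil$ and $N^*=r+mL$.
Then $mL\le N\le N^*$. Take $k$ independent uniform subsets of $[N^*]$ of size
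$L+1$. We have $\EE K_1=k(L+1)/N^*\le2k/m\le4k/n$.

Let $J$ count the features with exactly one element in $[r]$. Let $W$ count those
among them that also have exactly one element in $\{r+1,\dots,n\}$. In a
frequency model, condition on the parameters and on all draws for the indices in
$[r]$. The $J$ features then contribute to $W$ independently. A Poisson singleton
never contributes, and a feature of frequency $V$ does so with probability
\[
  mV(1-V)^{m-1}\le\beta:=(1-1/m)^{m-1}.
\]
In our allocation, a feature counted by $J$ has its other $L$ elements placed
uniformly among $mL$ indices. So $W$ given $J$ is $\bin(J,\beta')$, where
\[
  \beta'=\prod_{i=0}^{m-2}\frac{(m-1)L-i}{mL-1-i}
  =\beta\prod_{i=0}^{m-2}\Bigl(1+\frac{m-1-i}{(m-1)(mL-1-i)}\Bigr)
  \ge\beta\Bigl(1+\frac m{2N}\Bigr).
\]
Since $\beta\ge1/e$, we get $\beta'-\beta\ge n/(4eN)$. Also
\[
  \frac{\EE J}k=\frac{r(L+1)}{N^*}\prod_{i=0}^{r-2}\Bigl(1-\frac L{N^*-1-i}\Bigr)
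  \ge\frac rm\Bigl(1-\frac1m\Bigr)^{r-1}\ge\frac1{2e}.
\]
Lemma~\ref{lem:test} gives the result.

\paragraph{The case $n=2$.}
Let $T=\lceil7\sqrt k\rceil$ and $t=1/T$, and let $N^*$ be the least multiple of
$T$ that is at least $N$. Take $k$ independent uniform subsets of $[N^*]$ of size
$(1-t)N^*$. Clearly $\EE K_1\le k$. Define
\[
  \alpha=\frac{1-7t}{1-t+6t^2}\in[1-7t,1],\qquad
  u(q)=1-q^2,\qquad v(q)=(1-q)(1+\alpha q).
\]
The function $\log(v/u^4)=\log(1+\alpha q)-3\log(1-q)-4\log(1+q)$ is convex on
$[0,1)$, and by the choice of $\alpha$ its derivative vanishes at $t$. Hence
\begin{equation} \label{eq:tangent}
  \frac{v(q)}{v(t)}\ge\Bigl(\frac{u(q)}{u(t)}\Bigr)^4\qquad(0\le q\le1).
\end{equation}
Let $B$ be the number of one-element features of an allocation of $[2]$. We use
the test
\[
  \varphi=\one\{K_2=k\}\Bigl(1-\eta\Bigl(\frac{1+\alpha}2\Bigr)^{B}\Bigr),
  \qquad \eta=\frac14\Bigl(\frac{u(t)}{v(t)}\Bigr)^k .
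\]
Since $\eta\le\frac14(1+7t^2)^k\le\frac14e^{1/7}$, we have $0\le\varphi\le1$. Put
$\tau=\frac34u(t)^k\ge\frac34\cdot\frac{48}{49}>\frac23$.

We claim that $\EE\varphi\le\tau$ in every frequency model. We may assume that
the parameters are deterministic, and that $\PP(K_2=k)>2/3$. Feature $l$ appears
with probability $\pi_l=u(q_l)$, where $q_l=1-V_l$. Let $R=\{l:\pi_l>1/2\}$. The
probability that exactly the features in $R$ appear, with no Poisson singletons,
is
\[
  e^{-2\lambda}\prod_l\max\{\pi_l,1-\pi_l\}
  \ge e^{-4\lambda}\prod_l|1-2\pi_l|=\bigl|\EE(-1)^{K_2}\bigr|>\frac13 .
\]
This event must meet $\{K_2=k\}$, so $|R|=k$.

Let $E$ be the event that a Poisson singleton or a feature outside $R$ appears.
It is independent of the draws for the features in $R$. On $E$, the test vanishes
unless some feature in $R$ is absent, which has probability less than $2/3<\tau$.
Given the complement of $E$, put $y=\prod_{l\in R}\{u(q_l)/u(t)\}$. By
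\eqref{eq:tangent}, the conditional mean of $\varphi$ is
\[
  \prod_{l\in R}u(q_l)-\eta\prod_{l\in R}v(q_l)\le u(t)^k\,(y-y^4/4)\le\tau .
\]
This proves the claim.

For our allocation, let $\varepsilon=t(1-t)/(N^*-1)$. A feature contains exactly
one of the indices $1,2$ with probability $2t(1-t)+2\varepsilon$, and both with
probability $(1-t)^2-\varepsilon$. Since $\alpha/v(t)\le1/u(t)$,
\[
  \EE\varphi=(u(t)+\varepsilon)^k-\eta\,(v(t)+\alpha\varepsilon)^k
  \ge\tfrac34(u(t)+\varepsilon)^k\ge\tau(1+k\varepsilon).
\]
Therefore $\Delta(F_2)\ge\frac23k\varepsilon\ge c\sqrt k/(N+8\sqrt k)$, as
required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Kingman paintbox for finite populations} \label{sec:kingman}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A partition is a feature allocation in which every index lies in exactly one
feature, called its block. By \citet{kingman78}, the exchangeable partitions of
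$\NN$ are the mixtures of paintboxes. In a paintbox each index independently
receives color $k$ with probability $p_k$, or a color of its own with probability
$1-\sum_kp_k$, and the blocks are the color classes. Although partitions do not
in general have EFPFs, Proposition~\ref{prop:spectrum} applies to them once the
sample size is randomized.

\begin{theorem} \label{thm:kingman}
Let $\Pi_N$ be an exchangeable partition of $[N]$ and let $n\le N$. There is an
exchangeable partition $\Pi'$ of $\NN$ with
\[
  \tv(\Pi_n,\Pi_n')\le C\,\frac nN\sqrt{\EE K_n}\le C\,\frac{n^{3/2}}N,
\]
where $K_n$ is the number of blocks of $\Pi_n$. Conversely, for $4\le n\le N$
there is an exchangeable $\Pi_N$ such that
$\tv(\Pi_n,\Pi_n')\ge c\min\{1,n^{3/2}/N\}$ for every exchangeable partition
$\Pi'$ of $\NN$.
\end{theorem}

\begin{proof}
Condition on the block sizes $M_1,\dots,M_K$. Apply
Proposition~\ref{prop:spectrum} with $(jN,jn)$ in place of $(N,n)$, which leaves
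$\rho$ and $S$ unchanged. As $j\to\infty$, $\hyp(jN,M_k,jn)$ tends to
$\bin(M_k,\rho)$. Also the distance from $\bin(jn,V_k)$ to $\pois(jnV_k)$ is at
most $jnV_k^2\le nM_k^2/(jN^2)\to0$. Taking $j$ large, we obtain
$\theta_k,\Lambda\ge0$ such that the following are within
$\varepsilon=C\rho\sqrt S$ of each other:
\begin{enumerate}
\item the spectrum of independent $\bin(M_k,\rho)$ variables;
\item the spectrum of independent $\pois(\theta_k)$ variables, together with
$\pois(\Lambda)$ additional ones.
\end{enumerate}

Read a spectrum as the color counts of an urn. If the urn has fewer than $n$
balls, report failure. Otherwise draw $n$ balls without replacement and report
the partition of $[n]$ by color.

The first urn arises by keeping each member of the population independently with
probability $\rho$. Given success, the output therefore has the conditional law
$P$ of $\Pi_n$. The success probability is $x=\PP(\bin(N,n/N)\ge n)\ge1/2$,
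because an integer mean of a binomial law is also a median \citep{kb80}. Given
its size, the second urn is an iid sample from the paintbox with
$p_k=\theta_k/(\Lambda+\sum_l\theta_l)$. So given success, which has some
probability $x'$, the output has the law $Q$ of that paintbox on $[n]$. If
$x'=0$, let $Q$ come from any paintbox. For each set $A$ of partitions,
\[
  x\,|P(A)-Q(A)|\le|xP(A)-x'Q(A)|+|x'-x|\le2\varepsilon .
\]
Thus $\tv(P,Q)\le4\varepsilon$. Inequality \eqref{eq:kappa} involves only the
marginal laws of the block counts, so it remains valid. Averaging over the sizes
and applying Jensen's inequality proves the upper bound.

For the converse, let $L=\lceil N/n\rceil$. Take a uniform partition of
$[n(L+1)]$ into $n$ blocks of size $L+1$, and restrict it to $[N]$. Let
$r=\lfloor n/2\rfloor$ and $m=n-r$. List the $I$ singleton blocks of the
restriction to $[r]$ in increasing order, and group them into
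$\lfloor I/2\rfloor$ consecutive pairs. Let $J\le n$ count the pairs that are
joined by exactly two of the indices $r+1,\dots,n$. Let $W$ count those among
them in which the two indices join different blocks.

Condition on the colors of the first $r$ indices, and on which pair, if any, each
later index joins. The $J$ pairs then contribute to $W$ independently. In a
paintbox, a pair with frequencies $p,p'$ contributes with probability
$2pp'/(p+p')^2\le1/2$. In our partition it contributes with probability
$L/(2L-1)\ge1/2+n/(8N)$. By Lemma~\ref{lem:test} with $k=n$, it remains to show
that $\EE J\ge cn$ for our partition.

Place the indices $1,\dots,n$ one at a time in uniformly chosen vacant positions
of the blocks. There are always between $nL$ and $2nL$ vacancies. So an index
avoids two given occupied blocks with conditional probability at least $1-2/n$,
and we note that $(1-2/n)^{m-2}\ge1/e$. Hence
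\[
  \EE[I(I-1)]\ge r(r-1)\Bigl(1-\frac1n\Bigr)\Bigl(1-\frac2n\Bigr)^{r-2}
  \ge\frac{r(r-1)}{2e}.
\]
Since $\lfloor I/2\rfloor\ge I(I-1)/(2r)$, the mean number of pairs is at least
$(r-1)/(4e)\ge cn$. Given the first $r$ placements, each pair is counted by $J$
with probability at least
\[
  \binom m2\,\frac{2L}{2nL}\,\frac{2L-1}{2nL}\Bigl(1-\frac2n\Bigr)^{m-2}\ge\frac1{32e}.
\]
So $\EE J\ge cn$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The equivalence between probability functions and frequency models needs less
than was previously assumed. In an infinite exchangeable population it is decided
by four indices, and by no fewer. In a finite population it holds up to an error
that is governed by the number of features in the sample, and we have found the
exact order of the worst-case error for all sample and population sizes.

Some questions remain. We have not determined the best constants. For partitions,
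our lower bound matches the rate $n^{3/2}/N$, but we have not proved the finer
dependence on $\EE K_n$ to be optimal. Finally, Theorem~\ref{thm:upper} concerns
features only. A version for traits would have to take account of the number of
possible multiplicities, since a single trait can encode an arbitrary
exchangeable sequence of positive integers.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{lem:column}} \label{app:column}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The hypotheses imply that $n$, $M$ and $nM$ are all at most $N/4$. Both $h$ and
$b$ have second factorial moment at most $\mu^2$, so each gives mass at most
$\mu^2/2$ to $\{2,3,\dots\}$.

\paragraph{The values $0$ and $1$.}
Put $U=N-M+1$, so that $U\ge3N/4$ and $U-n\ge N/2$. The odds corresponding to $a$
and $a'$ are
\[
  \frac{h(1)}{h(0)}=\frac{nM}{U-n}\le2\mu,\qquad \frac{b(1)}{b(0)}=\frac{nV}{1-V}.
\]
In particular $a\le2\mu$. Since $(M-1)/N\le V\le M/N$, the difference of the two
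odds is non-negative and at most
\[
  \frac{nM}{U-n}-\frac{n(M-1)}U=\frac n{U-n}\Bigl(1+\frac{n(M-1)}U\Bigr)\le3\rho .
\]
The map $x\mapsto x/(1+x)$ is increasing and $1$-Lipschitz on $[0,\infty)$, so
$0\le a-a'\le3\rho$.

\paragraph{The larger values.}
If $M=1$, then $h^\circ=b^\circ$. So let $M\ge2$, and write $(x)_j$ for the
falling factorial. For $2\le j\le\min\{M,n\}$ we have $h(j)/b(j)=A_jB_j$, where
\[
  A_j=\frac{(M)_j}{(M(M-1))^{j/2}},\qquad
  B_j=\prod_{i=0}^{j-1}\frac N{N-i}\ \prod_{i=0}^{n-j-1}\frac{1-u_i}{1-V},
\]
and $u_i=(M-j)/(N-j-i)$. The choice of $V$ makes $A_2=1$. In general,
\[
  1\ge A_j\ge\prod_{i=2}^{j-1}(1-i/M)\ge1-j^2/M .
\]
Next,
\[
  0\le u_i-\frac{M-j}N\le\frac{Mn}{N(N-n)}\le\frac1{3N},
\]
so $0\le V-u_i\le j/N$. As $V\le1/4$, each of the $n$ factors of $B_j$ lies in
$[1,1+2j/N]$. Hence $1\le B_j\le e^{2j\rho}$, and
\[
  \Bigl|\frac{h(j)}{b(j)}-1\Bigr|\le2j\rho\,e^{j/2}+\frac{j^2}M\one\{j\ge3\}.
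\]
This also holds for $M<j\le n$, where the left side equals $1$. Now use
$b(j)\le\mu^j/j!$ and $\mu/M=\rho$ to obtain
\begin{align*}
  \sum_{j=2}^n|h(j)-b(j)|&\le C\Bigl(\rho\mu^2+\frac{\mu^3}M\Bigr)\le C\rho\mu,\\
  \sum_{j=2}^n\frac{(h(j)-b(j))^2}{b(j)}&\le C\Bigl(\rho^2\mu^2+\frac{\mu^3}{M^2}\Bigr)\le C\rho^2\mu .
\end{align*}
The first sum bounds $\tv(h^\circ,b^\circ)$. By the Cauchy--Schwarz inequality,
the contribution of the merged value to $\chi^2$ is at most the second sum
multiplied by $\sum_{j\ge2}b(j)/(b(0)+b(1))\le1$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{lem:ones}} \label{app:ones}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We replace the summands one at a time and use the smoothness of the remaining
sum, a standard technique in Poisson approximation \citep[see][]{bhj92}.

At step $k$, we replace $X\sim\bern(a_k)$ by
$Y\sim\bern(a_k-d_k)+\pois(d_k)$. These have the same mean, so
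\[
  \sum_{j\ge1}|\PP(X\ge j)-\PP(Y\ge j)|=2\,\EE(Y-1)_+\le\EE[Y(Y-1)]\le2a_kd_k .
\]
Let $W$ be the sum of the other terms at this step. Summation by parts gives
\[
  \tv(X+W,Y+W)\le2a_kd_k\,\tv(W,W+1).
\]
The total error is therefore at most $2\delta\sigma$, which suffices if
$\sigma\le1$.

Let $\sigma>1$. The variable $W$ is a sum of independent Bernoulli and Poisson
variables, with variance $v\ge(\sigma-a_k)/2\ge\sigma/4$. Its law is log-concave,
hence unimodal, so $\tv(W,W+1)=\max_j\PP(W=j)$. For $|\theta|\le\pi$,
\[
  |\EE e^{i\theta W}|\le e^{-v(1-\cos\theta)}\le e^{-2v\theta^2/\pi^2}.
\]
Fourier inversion now gives
$\max_j\PP(W=j)\le\sqrt{\pi/(8v)}\le2/\sqrt\sigma$. The total error is at most
$4\delta\sqrt\sigma$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{lem:test}} \label{app:test}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Put $\delta=\beta'-\beta$. We first show that for each $j\ge0$ there is a
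threshold $t_j$ with
\begin{equation} \label{eq:threshold}
  \PP(\bin(j,\beta')\ge t_j)-\PP(\bin(j,\beta)\ge t_j)\ge\tfrac15\min\{1,\delta\sqrt j\}.
\end{equation}
The case $j=0$ is trivial. For $j\ge1$, stochastic monotonicity lets us decrease
$\beta'$ and assume $\delta\sqrt j\le1$. The likelihood ratio of the two binomial
laws is monotone, so the best threshold attains their total variation distance.

Let $\theta=j^{-1/2}$ and $z(p)=1-p+pe^{i\theta}$. Comparing characteristic
functions shows that this distance is at least $\frac12|z(\beta')^j-z(\beta)^j|$.
We have $\cos(\theta/2)\le|z(p)|\le1$, so $|z(p)|^j\ge7/8$ and
\[
  \frac d{dp}\arg z(p)=\frac{\sin\theta}{|z(p)|^2}
  \in[\sin\theta,\,2\tan(\theta/2)]\subset[0.8\,\theta,\,1.1\,\theta].
\]
Thus the angle $\omega$ between $z(\beta)^j$ and $z(\beta')^j$ satisfies
$0.8\,\delta\sqrt j\le\omega\le1.1<\pi/2$. The distance is at least
$\frac7{16}\sin\omega\ge\frac7{8\pi}\omega\ge\frac15\delta\sqrt j$, which proves
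\eqref{eq:threshold}.

Now let $q_j=\PP(\bin(j,\beta)\ge t_j)$ and $\varphi=\one\{W\ge t_J\}-q_J$. Then
$|\varphi|\le1$ and $\EE_Q\varphi\le0$, while
\[
  \EE_P\varphi\ge\tfrac15\,\EE_P\min\{1,\delta\sqrt J\}
  \ge\frac{\EE_PJ}{5k}\min\{1,\delta\sqrt k\}.
\]
The lemma follows because $\EE_P\varphi-\EE_Q\varphi\le2\,\tv(P,Q)$. \qed

\end{document}
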